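\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand\ib{\int_{\partial D}}
\newcommand\re{\mathrm{Re}\,}

\begin{document}
\title{Mirror Pairs and the Unknown Boundary Values\\ in an Equilateral Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lam\'e's eigenfunctions of the equilateral triangle are sums of three separable terms. Dassios and Fokas treated inhomogeneous problems in this triangle by a different route, eliminating unknown transforms from six forms of the global relation. They obtained Fourier series for the Dirichlet and the Neumann problems, and a generalized Fourier integral for a mixed Robin--Neumann problem.

Here we prove their formulae without any elimination. We write down a sum of three separable solutions, one for each side. On every side the two terms belonging to the other sides are mirror images and cancel, which leaves a single Fourier mode of the perimeter. One application of Green's identity then gives the corresponding coefficient of the unknown boundary value.

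The same cancellation yields the integral formula for the mixed problem. It also shows that this problem can be solved on all three sides by a single series.
\end{abstract}

\section{Introduction}

In a disk, every Fourier mode of the boundary is the trace of an explicit solution of the Laplace or the Helmholtz equation. For this reason the passage from Dirichlet to Neumann values is elementary. Does a polygon admit such solutions? We show that the equilateral triangle does, provided that the modes are taken along the whole perimeter.

The unknown boundary values for this triangle were found by Dassios and Fokas in Propositions 3.1, 3.2, 3.3 and 5.1 of [1]. They used the global relation of the unified transform [2], which for this domain goes back to Shanin [9]. We give a shorter proof of these four propositions. No result of [1] is used, and its equations are quoted, with the numbering of the arXiv version, only for comparison.

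\subsection{Notations}

(i) Let $\alpha=e^{2i\pi/3}$. The triangle $D$ has side length $l$ and height $h=\sqrt3\,l/2$. Its side $j$, where $j$ is read modulo 3, is
$$z=\alpha^j(h/3+is),\qquad |s|\le l/2 .$$
Our sides $0,-1,1$ are the sides (1), (2), (3) of [1]. For $j=-1,0,1$, the variable $\sigma=s+jl\in[-3l/2,3l/2]$ is arclength along the perimeter. Integrals over $\partial D$ are taken with respect to $\sigma$, and $q_N=\partial_Nq$ is the outward normal derivative.

(ii) For each $j\in\mathbb Z$ we define Cartesian coordinates $(n_j,\sigma_j)$ in the plane by
$$n_j+i\sigma_j=\bar\alpha^jz+h/6+ijl. \eqno(1.1)$$
Thus $n_j=h/2$ on side $j$ and $n_j=-h/2$ at the opposite vertex. Also $n_{j+3}=n_j$ and $\sigma_{j+3}=\sigma_j+3l$.

(iii) $\tau$ and $\mu$ are complex numbers with $\tau^2+\mu^2=4\lambda$, and
$$\epsilon=e^{3l\tau/2},\qquad \nu_\pm=\tfrac12(\sqrt3\,\tau\pm\mu),\qquad \eta_\pm=\tfrac12(-\tau\pm\sqrt3\,\mu). \eqno(1.2)$$
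When the spectral variable $k\ne0$ of [1] is needed, we put
$$\tau=k+\lambda/k,\qquad \mu=-i(k-\lambda/k). \eqno(1.3)$$
Replacing $k$ by $\bar\alpha k$ or by $\alpha k$ changes $(\tau,\mu)$ into $(\eta_+,-\nu_+)$ or $(\eta_-,\nu_-)$, respectively.

\subsection{The Three Problems}

Let $\lambda$ be real and let
$$q_{xx}+q_{yy}=4\lambda q\quad\text{in } D. \eqno(1.4)$$
For a given function $f$ on $\partial D$ we consider:

(i) The Dirichlet problem, $q=f$.

(ii) The Neumann problem, $q_N=f$.

(iii) For $\lambda>0$, the mixed problem $\mathcal Bq=f$. Here $\mathcal B=\partial_N+\sqrt{3\lambda}$ on side $0$, and $\mathcal B=\partial_N$ on sides $\pm1$.

As in [1], the solution is given and its remaining boundary values are sought. We assume that $q\in C^1(\bar D)$ or $q\in H^2(D)$. The second class contains the finite energy solutions for data which are smooth on each side and continuous at the vertices [5]. In either class $q_N$ is square integrable, $q$ is absolutely continuous on each side, and Green's identity
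$$\ib q_N\,v=\ib q\,v_N \eqno(1.5)$$
holds for every solution $v$ of (1.4) in the plane. Nothing else about $q$ is used.

\subsection{Organization of the Paper}

Section 2 contains the one geometric fact that we need. In Section 3 we apply it to problems (i) and (ii), and in Section 4 to problem (iii). The relation to earlier work is discussed in Section 5.

\section{The Mirror Pairs}

Fix $j$ and put $r=n_j-h/2$, $s=\sigma_j-jl$. Then side $j$ lies on $r=0$, where $\partial_N=\partial_r$. Since $\bar\alpha^jz=h/3+r+is$, equation (1.1) gives
$$n_{j\pm1}=\frac{\pm\sqrt3\,s-r}{2},\qquad \sigma_{j\pm1}=jl\pm\frac{3l}4-\frac{s\pm\sqrt3\,r}{2}. \eqno(2.1)$$
Hence the reflection $r\mapsto-r$ changes $(n_{j+1},\sigma_{j+1})$ into $(-n_{j-1},\ \sigma_{j-1}+3l/2)$. This proves the following.

\paragraph{Lemma 2.1} Let $g''=\mu^2g$. The two solutions
$$u=e^{\tau\sigma_{j+1}}g(n_{j+1}),\qquad \tilde u=\epsilon\,e^{\tau\sigma_{j-1}}g(-n_{j-1})$$
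of (1.4) are mirror images in side $j$. On this side
$$\begin{aligned}
u=\tilde u&=e^{\tau(jl+3l/4-s/2)}\,g(\sqrt3\,s/2),\\
u_N=-\tilde u_N&=-\tfrac12\,e^{\tau(jl+3l/4-s/2)}\,(g'+\sqrt3\,\tau g)(\sqrt3\,s/2).
\end{aligned}\eqno(2.2)$$

\section{The Simple Problems Via Fourier Series}

For $m\in\mathbb Z$ let
$$t=t_m=\frac{2\pi m}{3l},\qquad \tau=it,\qquad \mu^2=t^2+4\lambda,\qquad\text{so that }\ \epsilon=(-1)^m .$$
Let $g(n)$ be either $\cosh\mu n$ or $\mu^{-1}\sinh\mu n$, the latter meaning $n$ if $\mu=0$. The functions $u_j=e^{it\sigma_j}g(n_j)$ depend only on $j$ modulo 3, because $e^{3ilt}=1$. Our test function is
$$v=u_{-1}+u_0+u_1. \eqno(3.1)$$
The data will enter through
$$f^{[m]}(s)=f(s)+\alpha^mf(s+l)+\bar\alpha^mf(s-l),\qquad |s|\le l/2 .$$

\subsection{The Dirichlet Problem}

Choose $g$ so that $g(-n)=-\epsilon g(n)$. By Lemma 2.1, the mirror image of $u_{j+1}$ in side $j$ is $-u_{j-1}$. These two terms therefore cancel on side $j$, and their normal derivatives are equal. Hence
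$$v=g(h/2)\,e^{it\sigma}\ \text{ on all of }\partial D,\qquad v_N=g'(h/2)\,e^{it\sigma}+2\partial_Nu_{j+1}\ \text{ on side } j .$$
Inserting these values and (2.2) in Green's identity (1.5), we obtain the Fourier coefficients of $q_N$.

\paragraph{Proposition 3.1} Let $q$ satisfy (1.4) with $q=f$ on $\partial D$. Take $g=\mu^{-1}\sinh\mu n$ for even $m$ and $g=\cosh\mu n$ for odd $m$. Then
$$q_N(\sigma)=\frac1{3l}\sum_{m\in\mathbb Z}M_me^{-it_m\sigma}, \eqno(3.2)$$
where
$$g(\tfrac h2)\,M_m=\int_{-l/2}^{l/2}f^{[m]}(s)\Big[g'(\tfrac h2)e^{its}-i^me^{-its/2}(g'+i\sqrt3\,tg)(\tfrac{\sqrt3}2s)\Big]ds. \eqno(3.3)$$

If the data are the same on the three sides, then $f^{[m]}=0$ unless $3$ divides $m$. This is the symmetric Dirichlet problem.

\subsection{The Neumann Problem}

Now choose $g(-n)=\epsilon g(n)$. The mirror image of $u_{j+1}$ is $u_{j-1}$, so it is the normal derivatives that cancel:
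$$v_N=g'(h/2)\,e^{it\sigma}\ \text{ on all of }\partial D,\qquad v=g(h/2)\,e^{it\sigma}+2u_{j+1}\ \text{ on side } j .$$
Equations (1.5) and (2.2) give the next result.

\paragraph{Proposition 3.2} Let $q$ satisfy (1.4) with $q_N=f$ on $\partial D$. Take $g=\cosh\mu n$ for even $m$ and $g=\mu^{-1}\sinh\mu n$ for odd $m$. Then
$$q(\sigma)=\frac1{3l}\sum_{m\in\mathbb Z}N_me^{-it_m\sigma}, \eqno(3.4)$$
where
$$g'(\tfrac h2)\,N_m=\int_{-l/2}^{l/2}f^{[m]}(s)\Big[g(\tfrac h2)e^{its}+2i^me^{-its/2}g(\tfrac{\sqrt3}2s)\Big]ds. \eqno(3.5)$$

Both (3.2) and (3.4) are ordinary Fourier series. They converge in $L^2(\partial D)$, and at every point where the expanded function is differentiable. This completes the proof for problems (i) and (ii).

\subsection{Two Remarks}

\paragraph{Vanishing factors.} The formulae of [1] presuppose that the factors multiplying $M_m$ and $N_m$ are not zero. For $\lambda\ge0$ this fails only for $N_0$ at $\lambda=0$, which is the free additive constant. In general, suppose that a factor vanishes at a value of $\lambda$ for which the homogeneous problem has only the trivial solution. Then $v\equiv0$, so $\partial v/\partial\lambda$ solves (1.4) and can replace $v$. As functions of $\mu^2$, the factors $\cosh(\mu h/2)$ and $\mu^{\pm1}\sinh(\mu h/2)$ have only simple zeros. The coefficient is therefore given by l'H\^opital's rule in $\lambda$. Thus (3.3) and (3.5) determine every coefficient whenever the solution is unique.

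\paragraph{The form given in [1].} Put $\hat f(\eta)=\int_{-l/2}^{l/2}f^{[m]}(s)e^{\eta s}ds$ and $d_\pm=e^{\mu h/2}\pm\epsilon e^{-\mu h/2}$. When $g$ is written in exponentials, (3.3) and (3.5) become
$$\begin{aligned}
d_-M_m&=\mu d_+\hat f(\tau)-2i^m\big[\nu_+\hat f(\eta_+)-\epsilon\nu_-\hat f(\eta_-)\big],\\
\mu d_-N_m&=d_+\hat f(\tau)+2i^m\big[\hat f(\eta_+)+\epsilon\hat f(\eta_-)\big].
\end{aligned}\eqno(3.6)$$
With $\zeta=e^{i\pi m/6}$, the exponentials of [1] at $k=k_m$ are
$$e(k)=\zeta^2,\quad e(\bar\alpha k)=\zeta^{-1}e^{\mu h/2},\quad E^3(-i\alpha k)=\zeta^3e^{-\mu h/2},\quad E^3(-i\bar\alpha k)=\zeta^{-3}e^{-\mu h/2}.$$
Hence the denominator in [1, (3.13), (3.32)] is $\epsilon\zeta d_-$, where $\bar\alpha^n$ in the first of these is to be read as $\bar\alpha^m$. The functions $2iX$ and $2\mu T_N$ of [1, (3.10b), (3.33)] are $\epsilon\zeta$ times the two right hand sides of (3.6). For $X$ one first integrates $f'$ by parts; the end terms cancel, because $f^{[m]}(-l/2)=\zeta^4f^{[m]}(l/2)$ for continuous $f$. So $M_m=M(k_m)$ and $N_m=N(k_m)$, and we have Propositions 3.2 and 3.3 of [1]. Their Proposition 3.1 is the symmetric case, in which $X(k_{3n})=3G(s_n)$.

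\section{The Mixed Problem}

Let $a=\sqrt\lambda>0$ and $\gamma=\sqrt3\,a$, let $\tau$ and $\mu$ be given by (1.3), and write $\eta=\eta_+$. Define
$$p(\tau)=(\tau+a)(\tau+2a),\qquad b=-\mu(\mu+\gamma),\qquad W(\tau)=\epsilon\,p(\tau)-\epsilon^{-1}p(-\tau).$$
Since $\nu_+\nu_-=\tau^2-a^2$, we have
$$\begin{gathered}
p(\pm\tau)=(\nu_+\pm\gamma)(\nu_-\pm\gamma),\qquad b=(\nu_++\gamma)(\nu_--\gamma),\\
p(\tau)p(-\tau)=\mu^2(a^2-\tau^2)=\mu^2(\mu^2-\gamma^2).
\end{gathered}\eqno(4.1)$$

\subsection{The Test Function}

Let $U_j^\pm=e^{\tau\sigma_j\pm\mu n_j}$, so that $U_{j+3}^\pm=\epsilon^2U_j^\pm$. By Lemma 2.1, on side $j$ the functions $U_{j+1}^\pm$ and $\epsilon U_{j-1}^\mp$ are equal, and $\partial_N$ multiplies them by $-\nu_\pm$ and $\nu_\pm$, respectively. We take
$$V=p(\tau)U_1^-+p(-\tau)\big(U_{-1}^-+\epsilon^{-1}U_0^+\big)+b\big(\epsilon U_{-1}^++U_0^-+\epsilon^{-1}U_1^+\big). \eqno(4.2)$$
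On each side, the four terms belonging to the other two sides form two pairs. Their contributions to $\mathcal BV$ are as follows.

{\it Side $1$:} Here $\epsilon U_{-1}^\pm=U_0^\mp$, and both pairs cancel.

{\it Side $0$:} Here $U_1^\pm=\epsilon U_{-1}^\mp$, and the pairs contribute
$$\big[p(\tau)(\gamma-\nu_-)+b(\gamma+\nu_-)\big]U_1^-+\big[p(-\tau)(\gamma+\nu_+)+b(\gamma-\nu_+)\big]U_{-1}^- .$$
Both brackets vanish by (4.1).

{\it Side $-1$:} Here $\epsilon U_0^\pm=U_1^\mp$. The pair with coefficient $b$ cancels, and the other pair leaves $\nu_+WU_0^+=\nu_+We^{-\tau l/4+\eta s}$.

On each side, the two terms belonging to that side contribute
$$-\mu e^{-\mu h/2}\phi+(\mu+\gamma)e^{\mu h/2}\psi,$$
where the functions $\phi$ and $\psi$ on $\partial D$ are given by
$$\begin{array}{c|ccc}
 &\text{side }-1&\text{side }0&\text{side }1\\ \hline
e^{-\tau\sigma}\phi& p(-\tau)&\tau^2-a^2&p(\tau)\\
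e^{-\tau\sigma}\psi& -\mu^2\epsilon& p(-\tau)/\epsilon&-\mu^2/\epsilon
\end{array}\eqno(4.3)$$
Green's identity reads $\ib fV=\ib q\,\mathcal BV$. Therefore the known function $T(k)=\ib fV$ satisfies
$$T=\Phi+\Psi+\nu_+We^{-\tau l/4}\,\hat q(\eta), \eqno(4.4)$$
where
$$\Phi=-\mu e^{-\mu h/2}\ib q\phi,\qquad \Psi=(\mu+\gamma)e^{\mu h/2}\ib q\psi,\qquad \hat q(\eta)=\int_{-l/2}^{l/2}q(s-l)e^{\eta s}ds .$$

\subsection{The Zeros of $W$}

If $\re\tau\ne0$, the two terms of $W$ have different moduli. On the imaginary axis,
$$W(i\xi)=2i|p(i\xi)|\sin\theta(\xi),\qquad \theta(\xi)=\frac{3l\xi}2+\arctan\frac\xi a+\arctan\frac\xi{2a}.$$
Thus the zeros of $W$ are the points $i\xi_m$ with $\theta(\xi_m)=m\pi$, $m\in\mathbb Z$. They are simple, with $W'=2\theta'(\xi_m)\,\epsilon p(\tau)$. Each of them corresponds to two values of $k$,
$$k_m^\pm=\tfrac i2\Big(\xi_m\pm\sqrt{\xi_m^2+4\lambda}\Big),\qquad\text{at which }\ \mu=\pm\sqrt{\xi_m^2+4\lambda}.$$

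At these points $p(-\tau)=\epsilon^2p(\tau)$, so (4.1) and (4.3) show that $\psi=-\mu^2\phi/(\epsilon p(\tau))$. Hence $\Psi=\rho\Phi$, and (4.4) gives
$$\Phi=\frac T{1+\rho},\qquad \Psi=\frac T{1+\rho^{-1}}\quad\text{at }k=k_m^\pm,\qquad\text{where }\ \rho=\frac{\mu(\mu+\gamma)e^{\mu h}}{\epsilon\,p(\tau)}. \eqno(4.5)$$
The denominators do not vanish. Indeed $\mu$ is real and $|\mu|>\gamma$, so by (4.1) we have $|\rho|^2=e^{2\mu h}(\mu+\gamma)/(\mu-\gamma)\ne1$.

We also need a lower bound. Since $W=\tau^2[2\sinh(3l\tau/2)+O(|\tau|^{-1}e^{3l|\re\tau|/2})]$, there is $c>0$ such that
$$|W|\ge c\,|\tau|^2e^{3l|\re\tau|/2} \eqno(4.6)$$
whenever $\tau$ is large and at distance at least $1/(2l)$ from $\frac{2\pi i}{3l}\mathbb Z$. If $R=(2n+1)\pi/(3l)$ with $n$ a large integer, then (4.6) holds on the circles $|\tau|=R$, $|k|=R$ and $|k|=\lambda/R$. Below, $R\to\infty$ through these values.

\subsection{The Solution Via a Fourier Integral}

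Let $\mathcal L$ be the line through the origin from $\infty e^{7i\pi/6}$ to $\infty e^{i\pi/6}$. An integral over $\mathcal L$ means the limit of the integrals over $\lambda/R\le|k|\le R$. On each half of $\mathcal L$ the variable $\eta$ runs from $i\infty$ to $-i\infty$, and $d\eta=-i\nu_+dk/k$. For $|s|<l/2$, Fourier inversion and (4.4) give
$$q(s-l)=\frac1{4\pi}\int_{\mathcal L}e^{-\eta s}\nu_+\hat q(\eta)\frac{dk}k=\frac1{4\pi}\int_{\mathcal L}K\,\frac{T-\Phi-\Psi}W\,\frac{dk}k,\qquad K=e^{\tau l/4-\eta s}. \eqno(4.7)$$
The unknown terms are
$$K\Phi=-\mu\,e^{-\eta(l/2+s)}\ib q\phi,\qquad K\Psi=(\mu+\gamma)\,e^{\eta(l/2-s)}\ib q\,e^{\tau l/2}\psi .$$
By (4.3), on each side both $\phi$ and $e^{\tau l/2}\psi$ are quadratics in $\tau$ times $e^{\tau x}$, where $x-\sigma$ is constant and $|x|\le3l/2$. One integration by parts shows that the last two integrals are $O(|\tau|e^{3l|\re\tau|/2})$. By (4.6), on the circles $|k|=R$ and $|k|=\lambda/R$,
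$$K\Phi/W=O\big(e^{-(l/2+s)\re\eta}\big),\qquad K\Psi/W=O\big(e^{(l/2-s)\re\eta}\big).$$
On both circles $\re\eta=(R+\lambda/R)\cos\arg(\bar\alpha k)$, which is positive to the left of $\mathcal L$ and negative to the right.

We close the contour for $\Phi$ by two half circles on the left, where the poles are the $k_m^+$. We close the contour for $\Psi$ on the right, where the poles are the $k_m^-$. The half circles contribute nothing in the limit, by dominated convergence in $\arg k$. The residues are given by (4.5) and $k\,d\tau/dk=i\mu$. They decay geometrically, because $|\re\eta|=\sqrt3|\mu|/2$ at the poles. We have proved the following.

\paragraph{Proposition 4.1} Let $\lambda>0$ and let $q$ satisfy (1.4) with $\mathcal Bq=f$. Then on side $-1$, for $|s|<l/2$,
$$q(s-l)=\frac1{4\pi}\int_{\mathcal L}\frac{KT}W\frac{dk}k-\frac12\sum_{k=k_m^+}\frac{KT}{\mu W'(\tau)(1+\rho)}+\frac12\sum_{k=k_m^-}\frac{KT}{\mu W'(\tau)(1+\rho^{-1})}, \eqno(4.8)$$
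where $T=\ib fV$ and $V$ is given by (4.2).

\bigskip
This is Proposition 5.1 of [1]. Indeed, the functions used there are
$$D(k)=\frac Wb,\qquad H_2(\bar\alpha k)=\nu_+,\qquad \frac{E^6(i\alpha k)}{P_1(\alpha k)}=\rho .$$
Equation (4.4), multiplied by $e^{\tau l/4}/(2b)$, is [1, (4.1)], whose known term is therefore $e^{\tau l/4}T/(2b)$. With these substitutions (4.8) is [1, (5.24)], term by term. Two slips in [1] should be noted. For this known term the proposition refers to their (3.27), which was written for equal conditions on all sides. Their (5.19), which is $W=0$, lacks a factor $l$ in the exponent.

\subsection{A Single Series for All Three Sides}

This subsection is a supplement, and is independent of Section 4.3. The moments $\ib q\phi$ at the zeros of $W$ are known from (4.5), and we show that they suffice. Fix $\sigma$ in the interior of side $j$ and let
$$G(\tau)=\frac1{W\phi(\sigma)}\left[\epsilon\,p(\tau)\int_{-3l/2}^{\sigma}q\phi+\epsilon^{-1}p(-\tau)\int_\sigma^{3l/2}q\phi\right].$$
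Denote the three polynomials in the first row of (4.3) by $w_{-1},w_0,w_1$. Since $w_0$ divides $w_{-1}w_1$, the polynomial $w_j$ divides $w_1w_{j'}$ for $j'\le j$ and divides $w_{-1}w_{j'}$ for $j'\ge j$. Hence $WG$ is entire. The only possible poles of $G$ are the points $i\xi_m$, with residues
$$\frac1{2\theta'(\xi_m)\,\phi(\sigma)}\ib q\phi .$$

Now integrate by parts once on each side, using (4.6) and $w_{j'}/w_j\to1$. This shows that $\tau G$ is uniformly bounded on the circles $|\tau|=R$. Along a ray in $\re\tau>0$ we have $\epsilon p(\tau)/W\to1$, and only the end point $\sigma$ of the first integral survives, so $\tau G\to q(\sigma)$. Along a ray in $\re\tau<0$ we have $\epsilon^{-1}p(-\tau)/W\to-1$, and the second integral gives the same limit. By dominated convergence, the sum of the residues in $|\tau|<R$ tends to $q(\sigma)$. Together with (4.5), this gives our last result.

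\paragraph{Proposition 4.2} Under the hypotheses of Proposition 4.1, at every point of $\partial D$ other than a vertex,
$$q(\sigma)=-\lim_{n\to\infty}\sum_{|m|\le n}\ \left.\frac{e^{\mu h/2}\,T}{2\theta'(\xi_m)\,\mu\,(1+\rho)\,\phi(\sigma)}\right|_{k=k_m^+}. \eqno(4.9)$$

\section{Conclusion}

The global relation is Green's identity for a single exponential; see [9] and [4]. In [1] six such identities, involving nine unknown transforms, are reduced by elimination. For the Dirichlet and the Neumann problems the result is then evaluated at special points and split into three series, and a further linear system is solved. The function (3.1) replaces all of these steps by the parity of $g$. For the mixed problem, the function (4.2) replaces the elimination and the analysis of its coefficients, and it gives the known term in closed form.

Several of the ingredients are not new.
\begin{itemize}
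\item The three-term form of $v$ is that of the eigenfunctions of Lam\'e [6], and the use of reflections in this triangle is classical; see Pr\'ager [8]. Our step is to impose only the condition on the tangential frequency, and to use the resulting non-eigenfunction as a test function.
\item Similar sums of plane waves describe the Robin eigenfunctions; see McCartin [7]. Fokas and Kalimeris [3] treated eigenvalue problems for this triangle by the global relation, and Shanin [9] solved the inhomogeneous impedance problem.
\item The use of the zeros of $W$, the line $\mathcal L$ and the contour deformation in Section 4.3 are taken from [1].
\item The argument of Section 4.4 is Cauchy's residue method for eigenfunction expansions; see [10, Chapter I].
\end{itemize}

It was suggested in [1] that problems such as (iii) appear to call for integrals rather than series. Proposition 4.2 shows that for this example a series is enough, although its frequencies are transcendental. Dassios and Fokas also outline, without stating propositions, how to approach oblique Robin and more general Poincar\'e conditions. We have not treated those conditions here.

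\end{document}
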